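# Optimal Markov Paging Is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Markov paging, introduced by Karlin, Phillips and Raghavan in 1992, page requests come from a known Markov chain. An optimal online eviction policy can be computed in exponential time, and it has been open whether polynomial time suffices. We show that it does not. Deciding the optimal fault rate is EXPTIME-complete, even for symmetric chains that are almost uniform. Unconditionally, no polynomial-time algorithm computes the evictions of an optimal stationary policy. We also prove EXPTIME-completeness for the eternal domination number of undirected graphs, for k-server with i.i.d. requests, and for restless bandits. The proof builds on Muscholl and Walukiewicz's method for making components that never communicate carry out an alternating computation.

## 1. Introduction

### The problem

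An instance of *Markov paging* consists of a rational stochastic n×n matrix P, an initial cache C₀ of k pages, and an initial page X₀ ∈ C₀. The requests X₁, X₂, … follow the chain P. A request outside the cache is a *fault*. The requested page then enters the cache, and the policy chooses a page to evict.

Let F_T be the number of faults among the first T requests. The *fault rate* of a policy is limsup E[F_T]/T. Let OPT be its minimum over all online policies, including randomized and history-dependent ones.

A *stationary policy* is a function σ(C,v) ∈ C naming the page to evict when the cache is C and v ∉ C is requested. The problem is a finite Markov decision process (MDP) of exponential size. Hence an optimal stationary policy exists, and linear programming finds it, together with OPT, in exponential time [KPR; Put, Ch. 9].

### Previous work

For i.i.d. requests it is optimal to evict the least likely page [ADU]. For Markov chains, Karlin, Phillips and Raghavan [KPR] gave the exponential algorithm and a polynomial-time constant-factor approximation. Lund, Phillips and Reingold [LPR] obtained the factor 4. Pabbaraju and Vakilian [PV] improved their analysis to 2, and noted that no optimal algorithm running in polynomial time is known. Vakilian [Vak] showed that 2 is tight for that family of algorithms. The exponential exact algorithm and the factor 2 remain the state of the art; see [CT]. I know of no earlier hardness result, not even NP-hardness.

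### Results

**Theorem 1.** The following hold even when P is symmetric and all its entries are within 1/(n²−1) of 1/n.

- **(a)** Deciding whether OPT ≤ ρ, for a given rational ρ, is EXPTIME-complete. Hardness holds for ρ = 1 − k/n.
- **(b)** There is an ε > 0 with the following property. Suppose a deterministic algorithm, given an instance and a pair (C,v), returns σ(C,v), where σ is some optimal stationary policy for that instance. Then it does not run in time O(2^(N^ε)), where N is the input length.
- **(c)** It is NP-hard to distinguish OPT = 1 − k/n from OPT ≥ 1 − k/n + 1/(4n⁵). So OPT has no fully polynomial-time approximation scheme unless P = NP.

The proof passes through the *eternal domination game*. A defender places k guards on distinct vertices of an undirected graph G. An attacker repeatedly names an unoccupied vertex, and the defender must move one guard to it from an adjacent vertex. The eternal domination number γ∞(G) is the least k with which the defender can continue forever.

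Its complexity is listed as open in [KM, BHMM]. Deciding γ∞(G) ≤ k is known to be coNP-hard [BJK]. Virgile [Vir] proved EXPTIME-completeness for two variants: one with a prescribed initial placement, and one on directed graphs. We settle the original problem.

**Theorem 2.** Given an undirected graph G and an integer k, deciding whether γ∞(G) ≤ k is EXPTIME-complete.

Two further results follow quickly; their definitions are in Section 7. For k-server with i.i.d. requests, a policy within a factor 2 of optimal was known [CL]. For restless bandits, the best lower bound I know is the PSPACE-hardness of Papadimitriou and Tsitsiklis [PT].

**Theorem 3.** Deciding whether the optimal long-run average cost is at most a given rational is EXPTIME-complete for:

- **(a)** k-server with i.i.d. uniform requests, even when all nonzero distances are 1 or 2;
- **(b)** restless bandits, even under the promise that the optimal cost is either 0 or at least 1.

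### Method and credit

Muscholl and Walukiewicz [MW] showed that dispatching a stream of requests among independent automata is EXPTIME-hard. Their key idea is that the request stream can replace synchronization.

- An existential choice is recorded by *which of two twin components* serves a shared request.
- The requester reads the components' states by *announcing a guess*. A wrong guess is absorbed harmlessly, and only a right guess constrains the dispatcher.

We start from their theorem and implement both devices with guards, which then become cache slots.

The main obstacle is that their construction depends on its initial state, and a wrong guess frees the dispatcher forever. A long-run fault rate forgets the initial state, and random requests guess wrongly almost at once. We need a computation that can be restarted at any time and that survives arbitrary partial restarts. Lemma 4 provides it. Lemma 6 then converts any graph into a Markov chain in which evictions along edges are exactly the cheapest ones.

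The query game and consistent families below are modeled on existential pebble games and resolution width [AD], whose exact versions are EXPTIME-complete [KP, Ber]. We need a large gap in memory, and obtain it by a fresh-name argument in the spirit of [Rii, AM]. Designing a random walk by inverting a matrix of prescribed costs goes back to [CDRS].

## 2. Simulation without synchronization

Let A₀, A₁, …, A_m be deterministic automata over an alphabet Σ, with state sets Q_j and partial transition functions δ_j. A *position* is a tuple s = (s₀,…,s_m) of states. Let s^init be the tuple of initial states.

A letter a is *enabled* at s if δ₀(s₀,a) is defined. For 1 ≤ i ≤ m, the position s[a,i] is obtained by applying a in coordinates 0 and i. It is defined when both transitions are.

Let W₀ be the set of all positions. Let W_{t+1} consist of those s such that, for every enabled a, some s[a,i] is defined and lies in W_t. This sequence decreases to a set W. The instance is *positive* if s^init ∈ W, and *negative* otherwise. Positivity says exactly that the asynchronous product of A₁,…,A_m simulates A₀.

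**Theorem [MW, Section 4].** Deciding whether an instance is positive is EXPTIME-complete.

The *rank* of s ∉ W is the least t with s ∉ W_t. We use two immediate facts.

- If s ∈ W and a is enabled at s, then some s[a,i] lies in W.
- If s ∉ W, there is an enabled a such that every defined s[a,i] lies outside W and has smaller rank.

## 3. A query game with a memory gap

A *register system* Γ has a finite set of Boolean variables, partitioned into R *registers*, and a set of *patterns*. Write r(x) for the register of the variable x. A pattern is a nonempty partial assignment with at most one variable from each register.

In the *query game*, each register is either empty or holds one pair (x,b). In each round Prover names a variable x, Opponent answers with a bit b, and (x,b) overwrites register r(x). Prover wins as soon as the stored pairs contain a pattern. Call Γ *refutable* if Prover can force a win starting with all registers empty.

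Call Γ *K-consistent* if there is a nonempty family 𝓕 of partial assignments such that:

- 𝓕 is closed under restriction;
- no member of 𝓕 contains a pattern;
- for every h ∈ 𝓕 with |dom h| < K and every variable x, some extension of h to dom h ∪ {x} lies in 𝓕.

Members of 𝓕 may assign many variables of the same register.

**Lemma 4.** Given a simulation instance 𝓘 and an integer ℓ ≥ 2, one can build in time poly(|𝓘|, 2^ℓ) a register system with R_𝓘 + ℓ registers, where R_𝓘 ≤ poly(|𝓘|) does not depend on ℓ. If 𝓘 is negative, the system is refutable. If 𝓘 is positive, it is 2^(ℓ−2)-consistent.

**Proof.** *Construction.* Take a set 𝒩 of 2^ℓ *names*, including a distinguished name ν₀. Names will stand for positions. Let d ≥ 1 be least such that 2^d ≥ m+1 and 2^d ≥ |Q_j| for all j.

The variables are grouped into *fields*. The bits of a field encode a value through a fixed surjection onto the field's range.

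- For 0 ≤ j ≤ m, e ∈ {0,1} and ν ∈ 𝒩, the *state field* S(j,e,ν) has d bits and range Q_j.
- For μ ∈ 𝒩 and a ∈ Σ, the *move field* M(μ,a) has d+ℓ bits and range {⊤} ∪ ({1,…,m} × 𝒩).

For each j, e and p, the p-th bits of all the fields S(j,e,·) form one register. For each p, the p-th bits of all the move fields form one register. This gives (2m+3)d + ℓ registers.

The patterns are all the bit encodings of the following combinations of values.

1. S(j,0,ν₀) = q, where q is not the initial state of A_j.
2. M(μ,a) = ⊤ and S(0,e,μ) = q, where δ₀(q,a) is defined.
3. M(μ,a) = (i,ν), S(j,e,μ) = q and S(j,1−e,ν) = q′, where q′ is not the correct successor of q. The correct successor is δ_j(q,a) if j ∈ {0,i}, and q otherwise. If the required transition is undefined, no q′ is correct.

Each pattern meets each register at most once. It involves at most three fields and at most 3d+ℓ bits, so the construction takes the stated time.

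*Negative instances.* To query a field, Prover queries all its bits. Prover first queries S(j,0,ν₀) for every j. Unless a pattern of type 1 appears, the answers spell out s^init ∉ W.

Now suppose that, for some e and μ, all the fields S(j,e,μ) are stored and spell out a position s ∉ W. Prover chooses an enabled letter a for which every defined s[a,i] has smaller rank, and queries M(μ,a). The answer ⊤ produces a pattern of type 2.

If the answer is (i,ν), Prover queries S(j,1−e,ν) for every j. This overwrites neither the move field nor the fields S(j,e,μ). Unless a pattern of type 3 appears, s[a,i] is defined and the new answers spell it out. Prover continues with (1−e,ν) in place of (e,μ). The rank has decreased, so Prover eventually wins.

*Positive instances.* An *interpretation* is a map f: 𝒩 → W with f(ν₀) = s^init. One exists, since s^init ∈ W. A field value is *true under f* in the following cases:

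- S(j,e,ν) = q is true if f(ν)_j = q;
- M(μ,a) = ⊤ is true if a is not enabled at f(μ);
- M(μ,a) = (i,ν) is true if f(μ)[a,i] is defined and equals f(ν).

In each case truth depends on f only at the one or two names displayed. We say these names are *mentioned*.

Put h in 𝓕 if it can be completed, on all the fields it touches, to values that are true under a single interpretation. This family is nonempty and closed under restriction. No member contains a pattern, because a pattern assigns whole fields and none of the combinations 1–3 is true under an interpretation.

Let K = 2^(ℓ−2), and let h ∈ 𝓕 have |dom h| < K. Fix a witnessing completion and interpretation f. We extend h to a variable x.

- If the field of x is already touched, use the completion.
- If it is a new state field, use the value given by f.
- If it is a new field M(μ,a) and a is not enabled at f(μ), use ⊤.
- Otherwise it is a new field M(μ,a), and some f(μ)[a,i] lies in W. The completion mentions at most 2(K−1) names. Since 2K < |𝒩|, there is a name ν different from these, from μ and from ν₀. Redefine f(ν) = f(μ)[a,i] and use the value (i,ν). All the old values remain true.

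In each case the extension lies in 𝓕. ∎

## 4. From registers to guards

Given Γ with R registers, put k = 2R and H = {1,…,R} × {0,1}. The elements of H are called *homes*. The vertices of the graph G(Γ) are the homes, the variables and the patterns. Each vertex has a list of homes:

- L(g) = {g} for a home g;
- L(x) = {(r(x),0), (r(x),1)} for a variable x;
- L(c) = {(r(x), c(x)) : x ∈ dom c} for a pattern c.

Two distinct vertices are adjacent exactly when their lists intersect, with one exception: **a pattern c is not adjacent to any variable in dom c.** In particular, H is independent.

The two guards of a register are the twin components of [MW]: the one that moves to x determines the value of x. An attack on a pattern is a guess about the stored values.

A state of the query game is *represented* by the following placement of k guards. If register r is empty, both its homes are occupied. If it holds (x,b), the vertices x and (r,1−b) are occupied.

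**Lemma 5.** Consider the eternal domination game with k guards on G(Γ).

1. From any placement, the attacker can either win or force the placement H.
2. If Prover wins from a state, the attacker wins from the placement representing it.
3. If Γ is 3R²-consistent, the defender wins from H. Moreover, the guard that starts at g visits only vertices v with g ∈ L(v).

**Proof.** (1) Attack unoccupied homes. Since H is independent, each response increases the number of occupied homes.

(2) In a representing placement no pattern is occupied. Also, homes and variables of different registers are not adjacent.

Suppose Prover queries a variable y in register r. If r holds (x,b), first attack (r,b). Its only occupied neighbor is x, so that guard goes home. With both homes of r occupied, attack y. The defender must move a guard from some home (r,b′). The new placement represents the state after the answer b′.

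Eventually the stored pairs contain a pattern c. Attack c. Every home or variable adjacent to c belongs to a register r(x) with x ∈ dom c. The occupied vertices of that register are x and (r(x), 1−c(x)), and neither is adjacent to c. The attacker wins.

(3) Define the *scope* of a home to be ∅, of a variable x to be {x}, and of a pattern c to be dom c. Scopes have size at most R. Say that a home g = (r,b) *fits* a vertex v under a partial assignment h if one of the following holds:

- v = g;
- v is a variable of register r and h(v) = b;
- v is a pattern c containing a variable x of register r, with c(x) = b and h(x) = 1−b.

Fitting implies g ∈ L(v), and it depends only on the values of h on the scope of v. It has two further properties.

**(A)** *If h is defined on the scope of v and contains no pattern, then some home fits v.* This is clear for homes and variables. For a pattern c, choose x with h(x) ≠ c(x) and take the home (r(x), c(x)).

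**(B)** *If g fits distinct vertices u and v under the same h, then u and v are adjacent.* Both lists contain g = (r,b). So the vertices can be nonadjacent only if they are a pattern c and a variable x ∈ dom c. Then x is the unique variable of c in register r. Fitting x gives h(x) = b and fitting c gives h(x) = 1−b, a contradiction.

Name each guard by its starting home. The defender maintains some h ∈ 𝓕 under which every guard fits its current vertex, and whose domain is the union of the scopes of the occupied vertices. Initially h is empty.

When v is attacked, extend h within 𝓕 to the scope of v. This is possible because the resulting domain has size at most 2R² + R ≤ 3R². By (A), some guard fits v. By (B), it stands on a neighbor of v. Move it to v, and restrict h to the scopes of the vertices now occupied. The invariant is preserved. ∎

**Proof of Theorem 2.** The game is a safety game with at most 2ⁿ placements, so it can be solved in exponential time.

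For hardness, apply Lemma 4 with the least ℓ such that 2^(ℓ−2) ≥ 3(R_𝓘+ℓ)². Then 2^ℓ is polynomial in |𝓘|. Let G = G(Γ). Lemma 5 gives the following dichotomy.

> **(∗)** If 𝓘 is positive, the defender wins from H. If 𝓘 is negative, the attacker wins from every placement of k guards.

Fewer than k guards always lose to attacks on the independent set H. So γ∞(G) ≤ k exactly when 𝓘 is positive. ∎

## 5. From guards to page faults

Let the pages be the vertices of a graph G. Call an eviction *good* if the evicted page is adjacent to the requested page, and *bad* otherwise. Good evictions are exactly the legal guard moves. Let B_T be the number of bad evictions among the first T requests.

**Lemma 6.** Let G have n ≥ 3 vertices, and put η = n⁻³. In polynomial time one can compute a symmetric rational stochastic matrix P, with all entries within 1/(n²−1) of 1/n, such that for every k, every initial state, every policy and every T,

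$$\Big|\;E[F_T]-\Big(1-\frac kn\Big)T-\eta\,E[B_T]\;\Big|\le 4n. \tag{1}$$

In particular, all entries of P lie in [1/(2n), 2/n].

**Proof.** Let Ā be the adjacency matrix of the complement of G, with zero diagonal. Let J be the all-ones matrix, and put

$$D=(I-J/n)\,\bar A\,(I-J/n),\qquad Z=I+\eta D,\qquad P=J/n+I-Z^{-1}.$$

The matrix D is symmetric, D**1** = 0, and its operator norm is at most n. Hence Z is invertible, Z**1** = **1**, and

$$\|I-Z^{-1}\|\le \frac{n^{-2}}{1-n^{-2}}=\frac1{n^2-1}\le\frac1{2n}.$$

So P is symmetric and stochastic, with entries as claimed. Rational matrix inversion takes polynomial time. Since JZ = J, we have

$$PZ=Z+J/n-I. \tag{2}$$

Let a_u be the mean of row u of Ā, and let ā be the mean of the a_u. Then D_uv = Ā_uv − a_u − a_v + ā. Define

$$\varphi(u,v)=-Z_{uv}-\eta a_v ,$$

and note that |φ| ≤ 2. For u ≠ v, equation (2) gives

$$\sum_w P_{uw}\,\varphi(w,v)=\varphi(u,v)-\frac1n. \tag{3}$$

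Also for u ≠ v,

$$\begin{aligned}\varphi(u,v)-\varphi(u,u)&=1+\eta(\bar a-2a_u)-\eta(\bar A_{uv}-a_u-a_v+\bar a)+\eta(a_u-a_v)\\&=1-\eta\bar A_{uv}.\end{aligned} \tag{4}$$

Let C_t be the cache after request t, and define the potential

$$\Phi_t=\sum_{v\notin C_t}\varphi(X_t,v).$$

We pass from Φ_t to Φ_{t+1} in two steps.

First replace X_t by X_{t+1}, keeping the cache fixed. Since X_t ∈ C_t, equation (3) applies to all n−k terms. Conditional on the history, the expected change is −(n−k)/n.

Then update the cache. A hit changes nothing. On a fault at u = X_{t+1} with evicted page v, the term φ(u,u) is replaced by φ(u,v). By (4), the change is 1 for a good eviction and 1−η for a bad one.

Summing over t gives

$$E[\Phi_T]-\Phi_0=-(1-k/n)\,T+E[F_T]-\eta\,E[B_T].$$

Since |Φ_t| ≤ 2n, inequality (1) follows. ∎

Thus the fault rate of every policy equals

$$1-\frac kn+\eta\,\limsup_{T\to\infty}\frac{E[B_T]}{T}. \tag{5}$$

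## 6. Proof of Theorem 1

### Part (a)

Membership in EXPTIME was noted in Section 1. For hardness, take G from (∗), P from Lemma 6, C₀ = H, and any X₀ ∈ H.

If 𝓘 is positive, the defender's strategy makes no bad eviction. By (5), OPT = 1 − k/n.

If 𝓘 is negative, the attacker wins from every cache. Since this is a reachability game with at most 2ⁿ placements, the attacker can win within 2ⁿ attacks.

Fix any policy and condition on any history. Each request equals the attacker's next choice with conditional probability at least 1/(2n). So with probability at least θ = (2n)^(−2ⁿ), the next 2ⁿ requests force a bad eviction. Hence E[B_T] ≥ θ⌊T/2ⁿ⌋, and (5) gives

$$\mathrm{OPT}\ \ge\ 1-k/n+\eta\,\theta\,2^{-n}\ >\ 1-k/n. \qquad ∎$$

### Part (b)

By the time hierarchy theorem, some language Y ∈ EXPTIME is not decidable in time O(2^|y|). Given an input y, let β = 1 if y ∈ Y and β = 0 otherwise. We recover β from a single optimal eviction.

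EXPTIME is closed under complement. So [MW] gives, in polynomial time, instances 𝓘₀ and 𝓘₁ such that 𝓘_β is positive and 𝓘_{1−β} is negative. Apply Lemma 4 to both with a common ℓ, obtaining systems Γ₀ and Γ₁ on disjoint variables.

Form a system Γ with the registers of both, and one more register r containing a single new variable z. Its patterns are the assignments c ∪ {z ↦ b}, where b ∈ {0,1} and c is a pattern of Γ_b. It has R = R_{𝓘₀} + R_{𝓘₁} + 2ℓ + 1 registers. Choose the least ℓ with 2^(ℓ−2) ≥ 3R². The construction takes polynomial time and has two properties.

- Γ is 3R²-consistent. Take all partial assignments that do not set z to 1−β and whose restriction to Γ_β belongs to the consistent family of Γ_β.
- Prover wins from the state that stores only (z,1−β), by refuting Γ_{1−β}.

Consider the paging instance for G(Γ) with initial cache H. By Lemma 5(3) and (5), OPT = 1 − k/n. Let σ be any optimal stationary policy.

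Under σ, the pairs (C_t,X_t) form a finite Markov chain. Take a recurrent class that is reached with positive probability, and let 𝓓 be the set of caches occurring in it. All entries of P are positive, so 𝓓 is closed under the response of σ to every request.

All these responses are good. Otherwise bad evictions would have positive long-run frequency, and σ would not be optimal by (5). Thus σ is a winning defender strategy from every cache in 𝓓. By Lemma 5(1), H ∈ 𝓓.

It follows that the eviction σ(H,z) is good, so it is (r,0) or (r,1), and that it leads to a placement from which the defender wins. By Lemma 5(2), evicting (r,1−β) leads to a placement from which the attacker wins. Therefore

$$\sigma(H,z)=(r,\beta).$$

One evaluation of σ, on an input of length at most |y|^κ for a constant κ and all large |y|, thus decides Y. With ε = 1/(2κ), a running time of O(2^(N^ε)) would contradict the choice of Y. ∎

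**Remark.** Unlimited preprocessing is also unlikely to help. If optimal stationary policies always had polynomial-size circuits, then EXPTIME = PSPACE. Indeed, the recurrence argument shows that in the positive case of (∗), every optimal stationary policy wins from H. In polynomial space one can enumerate the small circuits and test, for each, whether an invalid or bad eviction is reachable from H.

### Part (c)

We reduce from 3-SAT. Take a formula with R variables and m ≥ 1 clauses, in which no clause repeats a variable. By adding unused variables, assume that R exceeds a suitable absolute constant.

Let Γ have one register per variable. Its patterns are the falsifying assignments of the clauses, which we may assume distinct. Put p = mR⁵. In G(Γ), replace every home by a clique of p vertices and every variable by a clique of R²p vertices, with the copies inheriting all adjacencies. The new graph has n = m + 2Rp + R³p vertices, so

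$$R^3p\le n\le 2R^3p.$$

Apply Lemma 6 to this graph. Let k = 2R, and start with one cached page in each home clique.

*Satisfiable case.* Fix a satisfying assignment. By (A), we can choose for each vertex of G(Γ) a home that fits it. By (B), this partitions G(Γ) into k cliques, each containing one home. The same holds after the replacement by cliques. Keeping one cached page in each part avoids all bad evictions, so OPT = 1 − k/n.

*Unsatisfiable case.* Conditional on any history, the next request lies:

- in a given home clique with probability at least 1/(4R³);
- in a given variable clique with probability at least 1/(4R);
- in some home clique with probability at most 4/R²;
- on some pattern with probability at most 2/R⁸.

Divide time into blocks. A block has a first phase of 2R⁷ requests, a second phase of ⌈R^(3/2)⌉ requests, and one final request. Its length is at most 3R⁷ ≤ n. Consider three events.

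- **E1.** Neither phase requests a pattern.
- **E2.** For every r, the first phase contains a request in the clique of (r,0) immediately followed by one in the clique of (r,1).
- **E3.** The second phase visits every variable clique and no home clique.

For E2, split the first phase into R⁷ disjoint pairs of requests. Conditional on the history before the block, the probability that one of the three events fails is at most

$$6/R+Re^{-R/16}+Re^{-\sqrt R/4}+8/\sqrt R\ \le\ 1/2 .$$

Suppose all three hold and the two phases contain no bad eviction. Let U_r be the union of the three cliques of register r. There are no edges between different sets U_r. By E1, a page of U_r is therefore evicted only on a request in U_r, so the number of cached pages in U_r never decreases.

By E2 this number reaches 2, because the two consecutive requests are nonadjacent. Since k = 2R, from the end of the first phase each U_r holds exactly two cached pages, and no pattern is cached.

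At the end of the second phase, the most recently requested page of U_r is still cached. By E3 it lies in the variable clique. So some home clique (r,b) contains no cached page. Give the variable of register r this value b.

The resulting assignment falsifies a clause, so it contains a pattern c. The page c is uncached. Its neighbors are patterns and pages in the home cliques of L(c), and none of these is cached. With probability at least 1/(2n), the final request is c and forces a bad eviction.

Hence every block contains a bad eviction with probability at least 1/(4n). Blocks have length at most n, so (5) gives OPT ≥ 1 − k/n + 1/(4n⁵). Since OPT ≤ 1, a fully polynomial approximation scheme would distinguish the two cases. ∎

The same reduction shows that the finite-horizon optimum is NP-hard to compute, with the horizon T given in unary. For T = 40n⁶, inequality (1) bounds it above by (1−k/n)T + 4n in the satisfiable case, and below by (1−k/n)T + 6n otherwise.

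## 7. Proof of Theorem 3

Both problems are average-cost MDPs of exponential size, so both lie in EXPTIME. For hardness we use the graph G from (∗).

### k-server

There are k servers, initially on distinct points of a finite metric space. Each request is a uniformly random point, to which a server must move. The cost is the distance traveled. By the triangle inequality we may restrict to *lazy* policies, which move one server, and only when the requested point is uncovered [MMS].

Give adjacent vertices of G distance 1 and other distinct vertices distance 2. Start the servers on H. Each request is uncovered with probability 1 − k/n. So the expected cost of T requests is (1−k/n)T + E[B_T], where B_T counts the moves along non-edges. By the argument for Theorem 1(a), the optimal average cost is 1 − k/n if 𝓘 is positive, and strictly larger otherwise. ∎

### Restless bandits

An instance consists of finitely many *arms*. Each has a finite state set, an initial state, a cost for each state, and two rational transition matrices, called active and passive. At each step the controller sees all the states and makes exactly one arm active. The arms then move independently. The goal is to minimize the long-run expected average of the total cost.

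Divide time into rounds of n steps, indexed by the vertices of G. Every arm keeps the current index in its state. It also has an absorbing *failure* state of cost 1. All other states have cost 0. There are k+1 arms.

- The *request arm* stores a vertex v, which is redrawn uniformly at the end of each round. It fails if it is active at step v or passive at any other step.
- For each home g, a *guard arm* stores a vertex u, initially g. When passive, it keeps u. When active at step v, it replaces u by v if g ∈ L(v) and u is equal or adjacent to v. Otherwise it fails.

Thus, in a round without failure, exactly one guard serves the requested vertex.

If 𝓘 is positive, follow the strategy of Lemma 5(3). When the requested vertex is already occupied, activate the guard on it. No arm ever fails, and the cost is 0.

Suppose 𝓘 is negative. Only guard g can serve home g. So, from any state at the start of a round, requesting all the homes either causes a failure or restores the placement H. The attacker's strategy then causes a failure within 2ⁿ further rounds.

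Whatever the history, the random requests follow this plan with probability bounded below by a positive constant depending only on the instance. Under every policy, some arm therefore fails almost surely, and the average cost is at least 1. ∎

## 8. Scope of the results

The cache size is part of the input; for fixed k, Markov paging is solvable in polynomial time. Theorem 1(b) concerns stationary policies. Some such restriction is needed, since a policy with unbounded memory can spread an exponential precomputation over a finite prefix without changing its fault rate.

The gap proved in Theorem 1(a) is doubly exponentially small, and the gap in Theorem 1(c) is inverse polynomial. Neither excludes a polynomial-time (1+ε)-approximation for each fixed ε. Whether the factor 2 can be improved remains open.
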